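# Optimal energy decay for fractional waves with rough or degenerate damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_t^2u+\chi\partial_tu+|D|^\alpha u=0$ for $0<\alpha<2$. On the circle we determine the high-frequency resolvent norm, up to absolute constants, for every nonzero bounded damping $\chi\ge0$. For the water wave model $\alpha=1$ we obtain the optimal energy decay rates: $t^{-2-1/N}$ for smooth damping with zeros of maximal order $2N$, $t^{-2}$ for damping of bounded variation, $t^{-(4+2\beta)/(3-\beta)}$ for $C^{0,\beta}$ damping with $\beta\le1/2$, and $t^{-4/3}$ for bounded damping. On every closed manifold we improve the known rates for rough damping under geometric control. This disproves a conjecture of J. Wang and R. P. T. Wang.

## 1. Introduction

Let $X$ be a closed connected Riemannian manifold, $|D|=\sqrt{-\Delta}$, and let $\chi\ge0$ be a bounded Borel function. Fix $0<\alpha<2$ and put
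$$s=1-\alpha/2 .$$
We consider
$$(\partial_t^2+\chi\partial_t+|D|^\alpha)u=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),\tag{1}$$
with energy $E(u,t)=\||D|^{\alpha/2}u\|^2+\|\partial_tu\|^2$. Unlabelled norms are $L^2$ norms or operator norms on $L^2$. The decay rate is
$$\mathcal E(t)=\sup\{E(u,t):\ \|u_0\|_{H^\alpha}^2+\|u_1\|_{H^{\alpha/2}}^2\le1\}.$$
Decay estimates are understood for $t\ge1$. The case $\alpha=1$, $X=\mathbb T=\mathbb R/2\pi\mathbb Z$ is a linear model of damped gravity water waves.

### 1.1. Previous results

For $\alpha=1$ on $\mathbb T$, Alazard, Marzuola and Wang [1, Theorem 1] proved $\mathcal E(t)\lesssim t^{-2}$ when $0\ne\chi\in C^{0,\beta}$ with $\beta>1/2$. This rate is sharp if $\chi$ vanishes on an interval. For smooth $\chi$ with finitely many zeros, of maximal order $2N$, they proved $\mathcal E(t)\lesssim t^{-2-1/N+\varepsilon}$ for every $\varepsilon>0$.

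The *geometric control condition* (GCC) requires $\inf_\omega\chi>0$ for an open set $\omega$ that meets every geodesic. Under GCC, Kleinhenz and Wang [6] proved $\mathcal E(t)\lesssim t^{-1}$ for bounded $\chi$ and $\alpha=1$. Green [5] had earlier treated bounded damping on the real line.

The best result for rough damping known to us is due to J. Wang and R. P. T. Wang [10]. Under GCC, if $\sqrt\chi\in C^{0,\beta/2}$ with $0\le\beta\le s$, then
$$\mathcal E(t)\lesssim t^{-\gamma_\infty},\qquad \gamma_\infty=\frac{\alpha}{2s-\beta}.\tag{2}$$
They conjectured that (2) is optimal. On $\mathbb T$ they proposed the extremal dampings $(\cos x)^\beta\mathbf 1_{(-\pi/2,\pi/2)}$.

### 1.2. New results

Let $P(\tau)=|D|^\alpha-i\tau\chi-\tau^2$. For large $\tau>0$ set
$$\lambda=\tau^{2/\alpha},\qquad h=\lambda^{-1},\qquad B=\alpha^{-1}\lambda^s\chi,\qquad R(\lambda)=\alpha\lambda^{\alpha-1}\|P(\tau)^{-1}\|.$$
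When $\alpha=1$, these are $\lambda=\tau^2$, $B=\tau\chi$ and $R=\|P(\tau)^{-1}\|$.

On the circle, regard $B$ as a periodic function on $\mathbb R$. For an interval $I=[a,d]$ define
$$M(I)=\int_IB\,dx,\qquad Z(I)=\Big|\int_IBe^{2i\lambda x}dx\Big|,$$
$$\operatorname{core}(I)=\{x\in I:\ \tfrac13M(I)\le M([a,x])\le\tfrac23M(I)\}.$$
We call $M(I)$ the *mass* of $I$. We call $I$ *transparent* if $M(I)^2-Z(I)^2\le1$. Put
$$\Lambda(\lambda)=\sup\{M(I)\,|\operatorname{core}(I)|:\ I\text{ transparent},\ M(I)\ge1\}.$$

**Theorem 1.** *There is an absolute constant $C$ such that, for every nonzero $\chi\ge 0$ in $L^\infty(\mathbb T)$ and all $\lambda\ge\lambda_0(\alpha,\chi)$,*
$$C^{-1}\Lambda(\lambda)\le R(\lambda)\le C\Lambda(\lambda).$$

We measure regularity by the condition that, for some $K\ge1$,
$$\chi(x)\le K\big(\chi(y)+\operatorname{dist}(x,y)^\beta\big)\quad\text{for all }x\ne y.\tag{$H_\beta$}$$
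It holds if $\chi\in C^{0,\beta}$ or $\sqrt\chi\in C^{0,\beta/2}$. Every bounded $\chi$ satisfies $(H_0)$. For $0\le\beta<s$ and integers $m\ge1$ set
$$\gamma_m=\frac{\alpha}{s+\frac{m}{m+1+\beta}(s-\beta)}.$$
Then $\alpha/s>\gamma_1>\gamma_2>\dots>\gamma_\infty$.

**Theorem 2.** *Let $\chi\ge0$ be a nonzero element of $L^\infty(\mathbb T)$, and let $\Phi(r)=\min_x\int_x^{x+r}\chi$.*

*(a) Suppose that $(H_s)$ holds, or that $\|\chi(\cdot+y)-\chi\|_{L^1}\lesssim|y|^s$. The latter holds whenever $\chi$ has bounded variation. Then*
$$R(\lambda)\asymp\ell(\lambda):=\sup\{r:\ \Phi(r)\le\alpha\lambda^{-s}\}.$$
*In particular $\mathcal E(t)\lesssim t^{-\alpha/s}$, and $\mathcal E(t)\asymp t^{-\alpha/s}$ if $\chi$ vanishes on an interval. For $\kappa>0$,*
$$\mathcal E(t)\lesssim t^{-\frac\alpha s(1+\frac1\kappa)}\quad\Longleftrightarrow\quad\Phi(r)\gtrsim r^{1+\kappa}\ \text{ for }0<r\le1 .$$
*If $\Phi(r)\asymp r^{1+\kappa}$, this bound on $\mathcal E$ is two-sided.*

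*(b) If $(H_\beta)$ holds with $0\le\beta<s$, then $\mathcal E(t)\lesssim t^{-\gamma_1}$.*

On a general manifold, let $\mathsf H$ be the generator of the geodesic flow on $S^*X$. We say that an open set $\omega$ *controls with degree $m$* if there is a real $G\in C^\infty(T^*X)$, polynomial of degree at most $m$ in each fibre, such that $\mathsf HG>0$ on the part of $S^*X$ over $X\setminus\omega$.

Degree $1$ suffices if a smooth function has positive definite Hessian on $X\setminus\omega$: take $G$ to be the pairing with its gradient. Examples are the complement of a small closed ball in any $X$, and a neighbourhood of the boundary of a fundamental cube in a flat torus.

**Theorem 3.** *Every open set that meets all geodesics controls with some finite degree. If $\omega$ controls with degree $m$, $\inf_\omega\chi>0$, and $(H_\beta)$ holds with $0\le\beta<s$, then $\mathcal E(t)\lesssim t^{-\gamma_m}$.*

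**Theorem 4.** *Let $U\subset X$ be a nonempty open set, let $0\le\beta<s$, and let $\varepsilon(t)>0$ tend to $0$ as $t\to\infty$. There is a continuous $\chi\in C^{0,\beta}(X;[0,1])$, equal to $1$ outside $U$, such that*
$$\limsup_{t\to\infty}\frac{\mathcal E(t)}{\varepsilon(t)\,t^{-\gamma_1}}=\infty.$$

For the equation of [1], the exponents $\gamma$ in $\mathcal E(t)\lesssim t^{-\gamma}$ compare as follows. Each exponent in the last column is optimal for its class.

| Damping on $\mathbb T$, $\alpha=1$ | Previously known | This paper |
|---|---|---|
| Smooth, zeros of maximal order $2N$ | $2+1/N-\varepsilon$ [1] | $2+1/N$ |
| Bounded variation, such as the indicator of an interval | $1$ [6, 10] | $2$ |
| $C^{0,\beta}$, $0<\beta<1/2$ | $1/(1-\beta)$ [10] | $(4+2\beta)/(3-\beta)$ |
| Bounded | $1$, under GCC [6, 10] | $4/3$ |

The first row is Theorem 2(a) with $\kappa=2N$.

By Theorem 3, when $\beta<s$ every damping covered by (2) gives decay faster than (2) by a power of $t$. The dampings proposed in [10] have bounded variation, so their exact rate is $t^{-\alpha/s}$. On the other hand, Theorem 4 shows that the Hölder threshold $\beta=s$ for this rate cannot be lowered on any manifold. It also shows that Theorem 3 is optimal for $m=1$. We do not know the optimal exponent under GCC alone when $\dim X\ge2$.

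Two ideas are borrowed from other subjects. The quantity $M^2-Z^2$ is four times a Gram determinant, and intervals on which such a determinant has a fixed size are used in the spectral theory of canonical systems [7, 9]. The examples in Theorem 4 imitate the Borrmann effect of X-ray diffraction, in which a standing wave is weakly absorbed because the absorbers lie at its nodes.

## 2. Reductions

Define
$$A=\frac{|D|^\alpha-\lambda^\alpha}{\alpha\lambda^{\alpha-1}},\qquad L=\frac{-\Delta-\lambda^2}{2\lambda}.$$
For $H=A$ or $H=L$, put
$$\sigma(H)=\min\{\|(H-iB)u\|:\ u\in\operatorname{Dom}H,\ \|u\|=1\}.$$
The minimum exists because $H$ has compact resolvent. Taking the imaginary part of $\langle(H-iB)u,u\rangle$ gives
$$\|B^{1/2}u\|^2\le\|(H-iB)u\|\,\|u\|.\tag{3}$$

In all our theorems, $\chi\varphi\ne0$ for every Laplace eigenfunction $\varphi$. On $\mathbb T$ this holds because $\varphi$ has finitely many zeros. In the other cases it follows from unique continuation. By (3) and the Fredholm alternative, $H-iB$ is therefore invertible. Since $P(\tau)=\alpha\lambda^{\alpha-1}(A-iB)$, we have $R=1/\sigma(A)$.

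Weyl's law provides an eigenfunction of $|D|$ with eigenvalue $(1+o(1))\lambda$. Testing on it gives
$$\sigma(A)+\sigma(L)+\|B\|_\infty=o(\lambda).\tag{4}$$

The first lemma rests on a standard dissipativity estimate; compare [4].

**Lemma 5.** *If $0\ne v\in\operatorname{Dom}H$ and $Hv=f+B^{1/2}g$ with $f,g\in L^2$, then*
$$\sigma(H)\le4\left(\frac{\|f\|}{\|v\|}+\frac{\|g\|^2+\|B^{1/2}v\|^2}{\|v\|^2}\right).$$

*Proof.* Normalize $\|v\|=1$ and denote the bracket by $\delta$. Write $\sigma=\sigma(H)$ and $T=(H-iB)^{-1}$. The analogue of (3) for $H+iB$ gives $\|B^{1/2}T^*\|^2\le1/\sigma$, hence $\|TB^{1/2}\|^2\le1/\sigma$. Now
$$v=Tf+TB^{1/2}(g-iB^{1/2}v),$$
so $1\le\delta/\sigma+(2\delta/\sigma)^{1/2}$. This forces $\delta/\sigma\ge1/4$. ∎

The next lemma removes the nonlocal operator without using any regularity of $\chi$.

**Lemma 6.** *For large $\lambda$, $\ \frac1{13}\le R(\lambda)\,\sigma(L)\le13$.*

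*Proof.* The function
$$k(r)=\frac\alpha{r^\alpha-1}-\frac2{r^2-1}$$
has a removable singularity at $1$ and is bounded on $[0,\infty)$. Thus $\mathcal K=h\,k(h|D|)$ has norm $O(h)$. Checking on each eigenspace, we find
$$L(u-\mathcal KAu)=Au\quad(u\in\operatorname{Dom}A),\qquad A(v+\mathcal KLv)=Lv\quad(v\in\operatorname{Dom}L).$$

Let $u$ be a unit minimizer for $\sigma=\sigma(A)$. Put $f=(A-iB)u$, $g=iB^{1/2}u$ and $v=u-\mathcal KAu$. Then $Lv=f+B^{1/2}g$, with $\|f\|=\sigma$ and $\|g\|^2\le\sigma$. By (4),
$$\|v-u\|\lesssim h\big(\sigma+\|B\|_\infty^{1/2}\sigma^{1/2}\big)=o\big((h\sigma)^{1/2}\big).$$
Hence $\|v\|=1+o(1)$ and $\|B^{1/2}v\|^2\le(1+o(1))\sigma$. Lemma 5 gives $\sigma(L)\le(12+o(1))\sigma(A)$. The second identity gives the reverse inequality in the same way. ∎

**Lemma 7.** *(a) There is $c>0$ such that, for large $\lambda$,*
$$\mathcal E(t)\ge c\lambda^{-\alpha}\quad\text{whenever}\quad0\le t\le\lambda^sR(\lambda)/(2\alpha).$$
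*(b) Let $\eta>-s$. Then $R(\lambda)\lesssim\lambda^\eta$ for large $\lambda$ if and only if $\mathcal E(t)\lesssim t^{-\alpha/(s+\eta)}$. If $R(\lambda)\asymp\lambda^\eta$, then $\mathcal E(t)\asymp t^{-\alpha/(s+\eta)}$.*

*Proof.* Note that $\tau\|P(\tau)^{-1}\|=\lambda^sR/\alpha$.

(a) Choose a unit vector $w$ with $\|P(\tau)w\|=\delta:=\|P(\tau)^{-1}\|^{-1}$. By (4), $\delta=o(\tau^2)$. Thus $\|w\|_{H^\alpha}\lesssim\tau^2$, and $\|w\|_{H^{\alpha/2}}\lesssim\tau$ by interpolation.

The function $z=e^{-i\tau t}w$ solves (1) with a forcing term of norm $\delta$, and $E(z,t)\ge\tau^2$. Let $u$ solve (1) with the same initial data. The energy inequality gives $E(u-z,t)^{1/2}\le\delta t$. So $E(u,t)\ge\tau^2/4$ for $t\le\tau/(2\delta)$. The data have squared norm $O(\tau^4)$ in $H^\alpha\times H^{\alpha/2}$, and $\tau^2=\lambda^\alpha$. This proves (a).

(b) We use [2, Proposition 2.4], which is based on the Borichev–Tomilov theorem. It states that if $\chi$ annihilates no eigenfunction, $a>0$, and $\|P(\tau)^{-1}\|\lesssim|\tau|^{1/a-1}$ for large real $|\tau|$, then $\mathcal E(t)\lesssim t^{-2a}$. Since $P(-\tau)=P(\tau)^*$, the bound $R\lesssim\lambda^\eta$ lets us apply it with $2a=\alpha/(s+\eta)$. The converse and the lower bound follow from (a). ∎

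## 3. Proof of Theorem 1

By Lemma 6 it suffices to prove $\sigma(L)\asymp1/\Lambda$. Implicit constants in this section are absolute.

### 3.1. Transparent intervals

Expanding the squares gives
$$M(I)^2-Z(I)^2=2\iint_{I\times I}B(x)B(y)\sin^2\lambda(x-y)\,dx\,dy.\tag{5}$$
So subintervals of transparent intervals are transparent.

The Riemann–Lebesgue lemma gives $\int_a^{a+2\pi}\chi e^{2i\lambda x}dx\to0$. The convergence is uniform in $a$, as one sees by approximating $\chi$ in $L^1(\mathbb T)$ by smooth functions. Since $\lambda^s\to\infty$, all transparent intervals have length less than $2\pi$ once $\lambda$ is large. In particular $0<\Lambda<\infty$.

Let $I$ be transparent with mass $M>0$, and write $Z=Z(I)$. For a suitable phase $\theta$, the function $S(x)=\sin(\lambda x+\theta)$ satisfies
$$\int_IBS^2=\frac{M-Z}2\le\frac1{2M}.\tag{6}$$

An interval of mass at most $1/3$ lies in the core of an interval of mass $1$, and the latter is transparent. Splitting into three pieces, we obtain
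$$M(J)\le1\quad\Longrightarrow\quad|J|\le3\Lambda.\tag{7}$$

We claim that, for a transparent interval $I=[a,d]$ and $t\ge1$,
$$\big|\{x\in I:\ M([a,x])\ge t,\ M([x,d])\ge t\}\big|\le\frac{4\Lambda}t,\qquad|I|\le10\Lambda.\tag{8}$$
For $k\ge0$ choose an initial subinterval $J_k$ of $I$ with mass $2^{-k}M(I)$. If $t\le M([a,x])\le M(I)/2$, then $x\in\operatorname{core}(J_k)$ for some $k$ with $M(J_k)\ge t$. These cores have total length at most
$$\sum_{k:\,M(J_k)\ge t}\frac{\Lambda}{M(J_k)}\le\frac{2\Lambda}t.$$
The same argument from the right endpoint proves the first inequality in (8). The second follows from the first with $t=1$, together with (7).

### 3.2. The bound $\sigma(L)\lesssim1/\Lambda$

Let $I=[a,d]$ be transparent with mass $M\ge1$. Let $[b,c]$ be its core and $l=c-b$. Since $l\ge1/(3\|B\|_\infty)$, we may assume by (4) that $\lambda l\ge2\pi$. We show that $\sigma(L)\lesssim1/(Ml)$ using test functions supported in $I$. They define functions on $\mathbb T$ because $|I|<2\pi$.

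If $M\le2$, take $v=\phi((x-b)/l)e^{i\lambda x}$ with a fixed nonzero $\phi\in C_c^\infty(0,1)$. Then $\|v\|^2\asymp l$, $\|Lv\|\lesssim l^{-1/2}$ and $\|B^{1/2}v\|\lesssim1$. Lemma 5 with $g=0$ gives the claim.

Now suppose $M\ge2$. Take $S$ as in (6) and $T=\cos(\lambda x+\theta)$. By (6), both
$$n_-=\int_a^bBT^2\qquad\text{and}\qquad n_+=\int_c^dBT^2$$
are at least $M/3-1/(2M)\ge M/6$.

We construct $v=pS+qT$. Wherever $p'=FT$ and $q'=-FS$ for some function $F$, we have
$$v'=\lambda(pT-qS),\qquad Lv=-F/2 .$$
On $[a,b]$ solve these equations with $F=BT/n_-$ and $p(a)=q(a)=0$. On $[c,d]$ solve them with $F=-BT/n_+$ and $p(d)=q(d)=0$. Then $0\le p\le1$ and $p(b)=p(c)=1$. By Cauchy–Schwarz and (6), $|q|\le\sqrt3/M$.

On $[b,c]$ set $p=1$. Let $q$ be smooth there, equal to $q(b)$ on the left half and to $q(c)$ near $c$, with $|q^{(j)}|\lesssim M^{-1}l^{-j}$ for $j\le2$.

Extended by zero, $v$ belongs to $H^2$. We have $Lv=f+B^{1/2}g$, where
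$$f=\mathbf 1_{[b,c]}\Big(q'S-\frac{q''T}{2\lambda}\Big),\qquad g=\frac{B^{1/2}T}2\Big(\frac{\mathbf 1_{[c,d]}}{n_+}-\frac{\mathbf 1_{[a,b]}}{n_-}\Big).$$
Therefore
$$\|f\|\lesssim\frac1{M\sqrt l},\qquad\|g\|^2\le\frac3M,\qquad\|B^{1/2}v\|^2\le2\int_IBS^2+2M\sup|q|^2\lesssim\frac1M .$$
On the left half of $[b,c]$, $v$ is a sinusoid of frequency $\lambda$ and amplitude at least $1$. So $\|v\|^2\gtrsim l$, and Lemma 5 gives $\sigma(L)\lesssim1/(Ml)$.

### 3.3. The bound $\sigma(L)\gtrsim1/\Lambda$

Let $0<\delta\le1/(10\Lambda)$ and $W=B+\delta$. For $v\in H^2(\mathbb T)$ put
$$Q=W|v|^2+W^{-1}|Lv|^2.$$
We will prove that, for an absolute constant $C_0\ge2$,
$$\|v\|^2\le C_0\Lambda\int_{\mathbb T}Q.\tag{9}$$

This suffices. Indeed, take $\delta=1/(7C_0\Lambda)$ and suppose that $\|v\|=1$ and $\|(L-iB)v\|\le\delta$. By (3), $\int B|v|^2\le\delta$. Hence $\int W|v|^2\le2\delta$ and
$$\int W^{-1}|Lv|^2\le2\delta^{-1}\|(L-iB)v\|^2+2\int B|v|^2\le4\delta.$$
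Then (9) gives $1\le6/7$, a contradiction. So $\sigma(L)\ge\delta$.

**Step 1: geometry of $W$.** Define $M_W$ and $Z_W$ with $W$ in place of $B$, and put $\mathcal D=M_W^2-Z_W^2$. By (5), $\mathcal D$ is continuous in the endpoints and strictly increasing under inclusion of intervals.

If $I=[a,d]$ has $\mathcal D(I)\le1$, then $I$ is transparent, again by (5). So $\delta|I|\le1$ by (8). It follows that for every $t>0$,
$$\big|\{x\in I:\ M_W([a,x])\ge t,\ M_W([x,d])\ge t\}\big|\le20\Lambda/t.\tag{10}$$
For $t\le2$ this follows from $|I|\le10\Lambda$. For $t\ge2$, both $B$-masses are at least $t-1\ge t/2$, and (8) applies.

**Step 2: a pointwise estimate.** Put
$$e=(\cos\lambda x,\sin\lambda x),\qquad e^\perp=(-\sin\lambda x,\cos\lambda x),\qquad Y=ve+hv'e^\perp .$$
On $\mathbb R$ we have $v=e\cdot Y$ and $Y'=-2(Lv)e^\perp$. We claim that if $\mathcal D(I)=1$, then
$$|Y(x)|^2\le16M_W(I)\int_IQ\qquad(x\in I).\tag{11}$$

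For $x,y\in I$, integration of $Y'$ gives
$$e(y)\cdot Y(x)=v(y)+2\int_x^yLv(z)\sin\lambda(y-z)\,dz .$$
By Cauchy–Schwarz,
$$|e(y)\cdot Y(x)|^2\le2|v(y)|^2+8\Big(\int_I\frac{|Lv|^2}W\Big)\int_IW(z)\sin^2\lambda(y-z)\,dz .$$
Multiply by $W(y)$ and integrate over $I$. By (5) the double integral on the right equals $1/2$, so
$$\int_IW(y)\,|e(y)\cdot Y(x)|^2dy\le4\int_IQ .$$
The smallest eigenvalue of the matrix $\int_IWee^{\mathsf T}$ is
$$\frac{M_W-Z_W}2=\frac1{2(M_W+Z_W)}\ge\frac1{4M_W}.$$
This proves (11).

**Step 3: summation.** Partition $\mathbb R$ into intervals $I_j=[x_j,x_{j+1}]$, $j\in\mathbb Z$, with $\mathcal D(I_j)=1$. Their lengths lie between $1/\|W\|_\infty$ and $2\pi$. Fix $j$, and let $y\in I_j$ divide the $W$-mass of $I_j$ in half.

Choose $\mu>0$ so that the interval $I^*$ having $W$-mass $\mu$ on each side of $x_j$ satisfies $\mathcal D(I^*)=1$. Strict monotonicity gives $I^*\subset I_{j-1}\cup I_j$. By (11),
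$$|Y(x_j)|^2\le32\mu\int_{I_{j-1}\cup I_j}Q.\tag{12}$$

For $x\in[x_j,y]$ write $t(x)=M_W([x_j,x])$. If $t(x)\le\mu/2$, then $x$ has $W$-mass at least $\mu/2$ on each side within $I^*$. If $t(x)\ge\mu/2$, the same is true within $I_j$. Applying (10) to both intervals gives
$$y-x_j\le80\Lambda/\mu.\tag{13}$$

Every point of $[x,y]$ has $W$-mass at least $t(x)$ on each side within $I_j$. So (10) also gives $(y-x)t(x)\le20\Lambda$. Muckenhoupt's weighted Hardy inequality [8] states that
$$\int_{x_j}^y\Big|\int_{x_j}^xF\Big|^2dx\le4\sup_{x_j<x<y}\Big((y-x)\int_{x_j}^xW\Big)\int_{x_j}^y\frac{|F|^2}W .$$
Apply it to the components of $Y'$, and combine with (12) and (13):
$$\int_{x_j}^y|Y|^2\le2(y-x_j)|Y(x_j)|^2+2\int_{x_j}^y|Y-Y(x_j)|^2\lesssim\Lambda\int_{I_{j-1}\cup I_j}Q .$$

Symmetrically, $\int_y^{x_{j+1}}|Y|^2\lesssim\Lambda\int_{I_j\cup I_{j+1}}Q$. Sum over those $j$ for which $I_j$ meets $[0,2\pi]$. All the intervals involved lie in $[-4\pi,6\pi]$. Since $Q$ is periodic and $|v|\le|Y|$, we obtain (9). ∎

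## 4. Proof of Theorem 2

Let $I$ be transparent with mass $M\ge1$. We bound $M$ under each hypothesis. Recall that $|I|<2\pi$ and $\lambda|I|\ge2\pi$ for large $\lambda$.

**The $L^1$ hypothesis.** Put $y=\pi/(2\lambda)$ and $F=\chi\mathbf 1_I$. Then
$$2\Big|\int_{\mathbb R}Fe^{2i\lambda x}dx\Big|=\Big|\int_{\mathbb R}\big(F(x)-F(x+y)\big)e^{2i\lambda x}dx\Big|\lesssim y^s+y\lesssim\lambda^{-s}.$$
Thus $Z(I)\lesssim1$, and transparency gives $M\lesssim1$.

**The hypothesis $(H_\beta)$, $0\le\beta\le s$.** Take $\theta$ as in (6). For $0<\epsilon\le1/2$ let
$$\mathcal N=\{x\in I:\ \operatorname{dist}(\lambda x+\theta,\pi\mathbb Z)<\epsilon\}.$$
Then $|\mathcal N|\lesssim\epsilon$, and (6) gives $\int_{I\setminus\mathcal N}B\lesssim\epsilon^{-2}M^{-1}$.

For each $x\in\mathcal N$, at least one of the points $x\pm2\epsilon h$ lies in $I\setminus\mathcal N$. Hence $(H_\beta)$ gives
$$\int_{\mathcal N}B\lesssim\int_{I\setminus\mathcal N}B+\lambda^s(\epsilon h)^\beta|\mathcal N| .$$
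Consequently
$$M\le C_1\epsilon^{-2}M^{-1}+C_1\lambda^{s-\beta}\epsilon^{1+\beta}.$$
Either $M\le2\sqrt{2C_1}$, or we may take $\epsilon=\sqrt{2C_1}/M$ and absorb the first term. In both cases
$$M\lesssim\lambda^{(s-\beta)/(2+\beta)}.\tag{14}$$

**Conclusion.** By (14) and Theorem 1, $R\lesssim\lambda^{(s-\beta)/(2+\beta)}$. Lemma 7 now gives (b).

Under either hypothesis of (a), transparent intervals have bounded mass. Observe that $\ell(\lambda)$ is the supremum of the lengths of intervals of mass at most $1$. A transparent interval is a union of boundedly many of these, so $\Lambda\lesssim\ell$. Conversely $\ell\le3\Lambda$ by (7). Hence $R\asymp\ell$.

For large $\lambda$ we have $\ell\le2\pi$, and $\ell\gtrsim1$ if $\chi$ vanishes on an interval. Since $\Phi$ is nondecreasing, $\ell(\lambda)\lesssim\lambda^{-s/(1+\kappa)}$ is equivalent to $\Phi(r)\gtrsim r^{1+\kappa}$ on $(0,1]$. Likewise, $\Phi(r)\asymp r^{1+\kappa}$ implies $\ell(\lambda)\asymp\lambda^{-s/(1+\kappa)}$. Apply Lemma 7 with $\eta=0$ and with $\eta=-s/(1+\kappa)$. ∎

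## 5. Proof of Theorem 3

### 5.1. Polynomial escape functions

Suppose $\omega$ meets every geodesic, and let $\varphi_t$ be the geodesic flow on $S^*X$. By compactness there are $T>0$ and $0\le a\in C_c^\infty(\omega)$ such that
$$\bar a=\frac1T\int_0^Ta\circ\varphi_t\,dt>0\quad\text{on }S^*X .$$
The function $G_0=\int_0^T(1-t/T)\,a\circ\varphi_t\,dt$ satisfies $\mathsf HG_0=\bar a-a$. This is positive over the compact set $X\setminus\omega$.

By a partition of unity on $X$ and the Weierstrass theorem in charts, fibrewise polynomials are dense in $C^1(S^*X)$. A sufficiently close approximation $G$ of $G_0$ proves the first assertion of the theorem.

### 5.2. A weighted interpolation inequality

The gain over (2) comes from the fact that a real function can be much smaller than its derivatives only on a thin set.

**Lemma 8.** *Let $\chi\ge0$ be bounded on $\mathbb R$ and satisfy $(H_\beta)$. For integers $1\le k<n$, real $w\in C_c^\infty(\mathbb R)$ and $r>0$,*
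$$\int\chi|w^{(k)}|^2\le C\Big(r^{-2k}\int\chi w^2+r^{1+\beta}\|w^{(k)}\|\,\|w^{(k+1)}\|+r^{2(n-k)}\|w^{(n)}\|^2\Big),$$
*where $C$ depends only on $k$, $n$, $K$ and $\sup\chi$.*

*Proof.* Let $F=|w^{(k)}|^2$ and $\Sigma=\{|w|<r^k|w^{(k)}|\}$. We use the sublevel set estimate [3, §2]: if a real function satisfies $|w^{(k)}|\ge a>0$ on an interval, then the subset of that interval where $|w|\le b$ has measure at most $C_k(b/a)^{1/k}$.

On $\Sigma\cap\{F<4t\}$ we have $|w|\le2r^k\sqrt t$. Hence this set meets each component of $\{F>t\}$ in measure $O(r)$. There are at most $\#F^{-1}(t)$ components. Since $F=\frac43\int_0^\infty\mathbf 1_{\{t<F<4t\}}dt$, the one-dimensional area formula gives
$$\int_\Sigma F\lesssim r\int_0^\infty\#F^{-1}(t)\,dt=r\int|F'|\le2r\|w^{(k)}\|\,\|w^{(k+1)}\|.\tag{15}$$

Partition $\mathbb R$ into intervals $J$ of length $r$. On each of them $\sup_J\chi\le K(\inf_J\chi+r^\beta)$.

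If $\inf_J\chi\ge r^\beta$, then $\sup_J\chi\le2K\inf_J\chi$. The usual Sobolev interpolation inequality on $J$ gives
$$\int_J\chi F\lesssim r^{-2k}\int_J\chi w^2+r^{2(n-k)}\int_J|w^{(n)}|^2 .$$
Otherwise $\chi\le2Kr^\beta$ on $J$, and
$$\int_J\chi F\le r^{-2k}\int_J\chi w^2+2Kr^\beta\int_{J\cap\Sigma}F .$$
Sum over $J$ and use (15). ∎

### 5.3. The resolvent estimate

Set $\epsilon=\lambda^{-(s-\beta)/(m+1+\beta)}$, so that
$$\lambda^{s-\beta}\epsilon^{1+\beta}=\epsilon^{-m}.$$
By Lemmas 6 and 7 it suffices to show $\sigma(L)\gtrsim\epsilon^m$. Suppose this fails. Then along a sequence $\lambda\to\infty$ there are unit vectors $v\in H^2$ with
$$\delta:=\|(L-iB)v\|=o(\epsilon^m).$$
By (3) and (4), $\|B^{1/2}v\|^2\le\delta$ and $\|Lv\|\lesssim(\delta/h)^{1/2}$.

Choose a real $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ near $1$, and put $w=\psi(-h^2\Delta)v$. Since $-h^2\Delta-1=2hL$, the spectral theorem gives $\|v-w\|\lesssim(h\delta)^{1/2}$. Therefore
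$$\|B^{1/2}w\|^2\lesssim\delta,\qquad\|w\|_{H^k}\le C_kh^{-k}\quad(k\ge0).\tag{16}$$

Let $G$ be the polynomial of degree at most $m$ associated with $\omega$. Let $G_h$ be a semiclassical differential operator of order at most $m$ with semiclassical principal symbol $G$. We claim that
$$\|B^{1/2}G_hw\|^2\lesssim\epsilon^{-m}.\tag{17}$$

Take a finite partition of unity $\{\phi_i\}$ subordinate to coordinate balls. By polarization, each partial derivative of order $k$ is a linear combination of $k$-th powers of constant directional derivatives. So it suffices to bound $\int B|(h\partial_\vartheta)^k\tilde w|^2$, where $0\le k\le m$, $\vartheta$ is a fixed direction, and $\tilde w$ is the real or imaginary part of $\phi_iw$. The case $k=0$ follows from (16).

For $k\ge1$, consider a line parallel to $\vartheta$. Extend $\chi$ from its chord in the coordinate ball to the whole line by the endpoint values. This preserves $(H_\beta)$, with a constant independent of the line. Apply Lemma 8 with $r=\epsilon h$ and integrate over the lines. Cauchy–Schwarz and (16) give
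$$\int B|(h\partial_\vartheta)^k\tilde w|^2\lesssim\epsilon^{-2m}\delta+\lambda^{s-\beta}\epsilon^{1+\beta}+\lambda^s\epsilon^{2(n-m)} .$$
The first two terms are $O(\epsilon^{-m})$. Since $\beta<s$, the number $\epsilon$ is a negative power of $\lambda$, so the third term is bounded for a sufficiently large fixed $n$. This proves (17).

We finish with the standard semiclassical calculus [11, Chapters 5 and 14]. Pass to a subsequence along which $v$ has a semiclassical measure $\nu$. Since $\|(-h^2\Delta-1)v\|\to0$, $\nu$ is a probability measure on $S^*X$. Since $\int_\omega|v|^2\lesssim\lambda^{-s}\delta\to0$, it gives no mass to the part of $S^*X$ over $\omega$. Thus $\int\mathsf HG\,d\nu>0$.

The operator $\mathcal G=G_h\psi(-h^2\Delta)$ is semiclassically smoothing and has real principal symbol. So $\|\mathcal G\|=O(1)$ and $\|\mathcal G^*-\mathcal G\|=O(h)$. The principal symbol of $i[L,\mathcal G]$ restricts to $\mathsf HG$ on $S^*X$. Hence
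$$\langle i[L,\mathcal G]v,v\rangle\to\int\mathsf HG\,d\nu>0 .$$
On the other hand, writing $Lv=(L-iB)v+iBv$ and using (17),
$$\begin{aligned}|\langle[L,\mathcal G]v,v\rangle|&\le2|\langle Lv,\mathcal Gv\rangle|+Ch\|Lv\|\\&\lesssim\delta+\|B^{1/2}v\|\,\|B^{1/2}G_hw\|+(h\delta)^{1/2}\\&\lesssim\delta+(\delta\epsilon^{-m})^{1/2}+(h\delta)^{1/2}\longrightarrow0 .\end{aligned}$$
This contradiction proves the theorem. ∎

## 6. Proof of Theorem 4

**The damping.** Choose a small ball $U'\Subset U$ and a smooth function $\rho$ near $\overline{U'}$ with $|\nabla\rho|=1$. For example, take the distance from a nearby point outside $\overline{U'}$. Let $\chi_0\in C^\infty(X;[0,1])$ vanish on $U'$ and equal $1$ outside $U$.

Fix disjoint balls $U_j\subset U'$ for $j\ge1$. Fix real $a_j\in C_c^\infty(U_j)$ with $\|a_j\|=1$, and $\zeta_j\in C_c^\infty(U_j;[0,1])$ equal to $1$ on $\operatorname{supp}a_j$.

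For $0<\epsilon<1$ let
$$\phi_\epsilon(y)=\max\{0,\ 1-\epsilon^{-1}\operatorname{dist}(y,2\pi\mathbb Z)\}.$$
For frequencies $\lambda_j\to\infty$ to be chosen, set $\epsilon_j=\lambda_j^{-(s-\beta)/(2+\beta)}$, $r_j=\epsilon_j/\lambda_j$, and
$$\chi_j=2^{-j}r_j^\beta\,\zeta_j\,\phi_{\epsilon_j}(\lambda_j\rho),\qquad\chi=\chi_0+\sum_{j\ge1}\chi_j .$$

We have $0\le\chi_j\le2^{-j}r_j^\beta$. If $\lambda_j$ is large enough, the Lipschitz constant of $\chi_j$ is at most $2^{1-j}r_j^{\beta-1}$. These two bounds give
$$|\chi_j(x)-\chi_j(y)|\le2^{1-j}\operatorname{dist}(x,y)^\beta.$$
So $\chi$ is continuous, belongs to $C^{0,\beta}(X;[0,1])$, and equals $1$ outside $U$.

**The test functions.** Fix $j$ and write $\lambda,\epsilon,a$ for $\lambda_j,\epsilon_j,a_j$. Implicit constants in this step may depend on $j$, but not on the choice of frequencies. On $\operatorname{supp}a$,
$$B=\alpha^{-1}2^{-j}\epsilon^{-2}\phi_\epsilon(\lambda\rho).\tag{18}$$
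By the coarea formula, the set $\Sigma=\{x\in\operatorname{supp}a:\phi_\epsilon(\lambda\rho(x))>0\}$ has volume $O(\epsilon)$.

Let $p$ be the multiple of $\phi_\epsilon$ with $\int_{-\pi}^\pi p(y)\cos y\,dy=\pi$. Then $0\le p\lesssim\epsilon^{-1}\phi_\epsilon$ and $\int_{-\pi}^\pi p\lesssim1$. The function $p-\cos$ is orthogonal to both $\sin$ and $\cos$ over a period. Therefore
$$q(y)=\int_0^y\sin(y-z)\big(p(z)-\cos z\big)\,dz$$
is a $2\pi$-periodic $C^2$ solution of $q''+q=p-\cos$, and $|q|+|q'|\lesssim1$.

Put $\mathcal Tb=\nabla\rho\cdot\nabla b+\frac12(\Delta\rho)b$. For $b\in C_c^\infty(U')$ and $F\in C^2(\mathbb R)$,
$$L\big(bF(\lambda\rho)\big)=-\tfrac\lambda2\,b\,(F''+F)(\lambda\rho)-(\mathcal Tb)F'(\lambda\rho)-\tfrac h2(\Delta b)F(\lambda\rho).$$
It follows that
$$v=a\sin(\lambda\rho)+2h(\mathcal Ta)\,q(\lambda\rho)$$
satisfies
$$Lv=-(\mathcal Ta)\,p(\lambda\rho)+f,\qquad\|f\|\lesssim h\le\epsilon .$$

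By (18), the first term equals $B^{1/2}g$ for a function $g$ with $|g|\lesssim\mathbf 1_\Sigma$. Thus $\|g\|^2\lesssim\epsilon$. On $\Sigma$ we have $|v|\lesssim\epsilon+h\lesssim\epsilon$, so (18) also gives $\|B^{1/2}v\|^2\lesssim\epsilon$. Finally, $\|v\|^2\to1/2$ as $\lambda\to\infty$, so we may assume $\|v\|\ge1/2$. Lemma 5 yields $\sigma(L)\lesssim\epsilon$.

**Choice of frequencies.** By Lemma 6, for all large $j$,
$$R(\lambda_j)\ge c_j\lambda_j^{(s-\beta)/(2+\beta)},$$
where $c_j>0$ does not depend on the choice of frequencies. Put
$$t_j=\frac{c_j}{2\alpha}\lambda_j^{s+(s-\beta)/(2+\beta)}=\frac{c_j}{2\alpha}\lambda_j^{\alpha/\gamma_1}.$$
Lemma 7(a) gives
$$\mathcal E(t_j)\ge c\lambda_j^{-\alpha}=c\Big(\frac{c_j}{2\alpha}\Big)^{\gamma_1}t_j^{-\gamma_1},$$
with $c>0$ independent of $j$. In addition to the earlier requirements, choose $\lambda_j$ so large that $t_j\ge j$ and $\varepsilon(t_j)\le c_j^{\gamma_1}/j$. Then $\mathcal E(t_j)\,t_j^{\gamma_1}/\varepsilon(t_j)\to\infty$. ∎

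## References

[1] T. Alazard, J. L. Marzuola, J. Wang, *Damping for fractional wave equations and applications to water waves*, J. Math. Pures Appl. 196 (2025), 103692. Statements are quoted from arXiv:2308.09288.

[2] N. Anantharaman, M. Léautaud, *Sharp polynomial decay rates for the damped wave equation on the torus*, Anal. PDE 7 (2014), 159–214.

[3] A. Carbery, M. Christ, J. Wright, *Multidimensional van der Corput and sublevel set estimates*, J. Amer. Math. Soc. 12 (1999), 981–1015.

[4] R. Chill, L. Paunonen, D. Seifert, R. Stahn, Y. Tomilov, *Non-uniform stability of damped contraction semigroups*, arXiv:1911.04804.

[5] W. Green, *On the energy decay rate of the fractional wave equation on $\mathbb R$ with relatively dense damping*, Proc. Amer. Math. Soc. 148 (2020); arXiv:1904.10946.

[6] P. Kleinhenz, R. P. T. Wang, *Optimal backward uniqueness and polynomial stability of second order equations with unbounded damping*, arXiv:2310.19911.

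[7] M. Langer, J. Reiffenstein, H. Woracek, *Eigenvalue distribution of canonical systems: trace class and sparse spectrum*, preprint, 2024.

[8] B. Muckenhoupt, *Hardy's inequality with weights*, Studia Math. 44 (1972), 31–38.

[9] J. Reiffenstein, *A quantitative formula for the imaginary part of a Weyl coefficient*, J. Spectr. Theory 13 (2023).

[10] J. Wang, R. P. T. Wang, *Hölder damping for fractional wave equations*, arXiv:2510.15213.

[11] M. Zworski, *Semiclassical Analysis*, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.
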